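\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}
\title[Convergence to the ground state without symmetry]{Nonlocal interactions by repulsive-attractive power laws: convergence to the ground state without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlocal interaction equation with potential $|x|^a/a-|x|^b/b$ in $\R^N$, for $N\ge2$, $2\le a\le4$ and $2-N<b<2$, with no symmetry assumption. We prove that the only steady state which avoids the fattening instability is the ground state. It is either a spherical shell or an integrable density on a ball or an annulus. From almost every initial configuration, the $n$-particle system converges to an equilibrium, and these equilibria approach the ground state uniformly as $n\to\infty$. For $b\le3-N$, every solution of the continuum equation with a bounded, compactly supported initial density converges to the ground state. Finally, for $b>1$, a spherical shell which is strictly stable under radial perturbations is asymptotically stable under rough non-radial ones.
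\end{abstract}

\section{Introduction}\label{sec:1}

Swarms of animals, vortices and self-assembling nanoparticles are often modelled as many identical agents which repel their close neighbors and attract distant ones. The basic model is the particle system
\begin{equation}\label{ode}
\dot x_i=-\frac1n\sum_{j\ne i}\nabla W(x_i-x_j),\qquad x_1,\dots,x_n\in\R^N,
\end{equation}
together with its continuum counterpart
\begin{equation}\label{pde}
\partial_t\mu+\operatorname{div}(\mu v)=0,\qquad v=-\nabla W*\mu .
\end{equation}
The latter is the Wasserstein gradient flow of the energy $E[\mu]=\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y)$. The main question about these models is which pattern the dynamics selects. We address it for
\begin{equation}\label{range}
W(x)=\frac{|x|^a}{a}-\frac{|x|^b}{b},\qquad N\ge2,\quad 2\le a\le4,\quad 2-N<b<2,
\end{equation}
where $|x|^0/0$ means $\log|x|$. Assumption \eqref{range} is in force throughout.

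Simulations and linear analysis \cite{KSUB,BUKB} showed that particles with repulsive-attractive forces settle on spheres, annuli and more complicated sets. The nonlinear theory in several dimensions was started by Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR}. Let $\delta_R$ be the spherical shell, that is, the uniform probability measure on $\partial B(0,R)$. They proved that the steady shell attracts nearby radial solutions when $b>b_*$, where
$$
b_*=3-N+\frac{N-1}{a+N-3}.
$$
When $b<b_*$ the shell tends to thicken, which they called the fattening instability. They conjectured that there is then an integrable steady state which is stable under radial perturbations.

Most later progress concerns minimizers. In the range \eqref{range} the energy is strictly convex along linear interpolations which preserve the center of mass \cite{Lopes,CS}. Hence it has a unique centered minimizer $\mu_*$, the \emph{ground state}. Frank and Matzke \cite{FM} proved that $\mu_*$ is a shell if and only if $b\ge b_*$, and asked whether $b_*$ is always the point where $\mu_*$ becomes singular. The case $b=2$ is due to Davies, Lim and McCann \cite{DLM}. Carrillo and Shu \cite{CS} proved radial symmetry for compactly supported local minimizers in the Wasserstein distance $d_\infty$, and for compactly supported steady states such that $D^2W*\mu$ is continuous and is nonnegative on the support. For part of the exponents they also obtained uniqueness of local minimizers, with a sign condition on $\Delta^2W$ as the main tool. Note that $\Delta^2W$ changes sign whenever $a>2$ and $b<4-N$. Global minimizers of the $n$-particle energy are known to approach continuum minimizers \cite{CP}.

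These results do not determine the dynamics. The energy is not displacement convex, and it has many other critical points, such as regular polygons and spheres of lower dimension. As far as we know, convergence of general non-radial solutions has been obtained only for Newtonian or stronger repulsion with quadratic or nearly quadratic attraction \cite{BLL,CV,ST}. Near the shell there is no spectral gap. Lyapunov stability follows from minimality \cite{DLM}, and von Brecht and McCalla \cite{vBM} developed a nonlinear stability theory for rings perturbed within a class of regular curves. Convergence results for the related flows on compact manifolds can be found in \cite{CCCF,LR}.

The paper is organized as follows. Section \ref{sec:2} collects a priori bounds and the consequences of convexity. In section \ref{sec:3} we formulate the absence of fattening for an arbitrary measure, and we prove that this local condition characterizes the ground state (Theorem \ref{thm:class}). In particular $d_\infty$-local minimizers are global in the whole range \eqref{range}. We also show that for $b<b_*$ the ground state is an integrable density on a ball or an annulus. This provides, in the range \eqref{range}, the integrable steady states predicted in \cite{BCLR}, and it answers the above question of \cite{FM}.

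Section \ref{sec:4} contains the global results. For $b\le3-N$, the ground state attracts every bounded and compactly supported density (Theorem \ref{thm:pde}). For all exponents in \eqref{range}, including those for which $\mu_*$ is a shell, almost every solution of \eqref{ode} converges to an equilibrium which is close to $\mu_*$ if $n$ is large (Theorem \ref{thm:ode}). In section \ref{sec:5} we prove that the shell is asymptotically stable for \eqref{pde} under non-radial perturbations if $b>\max(1,b_*)$ (Theorem \ref{thm:shell}). In the plane this is the whole range $b>b_*$. Section \ref{sec:6} gives the existence theory, and the Appendix proves a minimum principle for radial potentials on which all the theorems rest. We do not prove global convergence for \eqref{pde} when $b>3-N$, and we obtain no rates.

Several ideas come from earlier work. Playing rotations against convexity is due to \cite{CS}. For a single shell, \cite{FM} studied the convexity of the potential as a function of $|x|^2$ by comparing hypergeometric coefficients. The entropy estimate of section \ref{sec:4} is classical \cite{CV}. For discrepancy energies, the passage from discrete to continuum critical points is studied in \cite{RSW}.

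\section{Preliminary section}\label{sec:2}

\subsection{The potential and its derivatives}
We write $e=x/|x|$ and $\jp x=(1+|x|^2)^{1/2}$. We denote by $\PP_a$ the probability measures with finite moment of order $a$, and by $d_p$ the Wasserstein distances. A measure is \emph{centered} if its center of mass is the origin. For a finite positive measure $\mu$ with finite moment of order $a$, let
$$
V=W*\mu,\qquad u_r(x)=\int_{|x-y|<r}|x-y|^{b-2}d\mu(y),\qquad u=u_\infty,\qquad I_p=\iint|x-y|^p\,d\mu\,d\mu .
$$
An atom at $x$ gives $u(x)=\infty$. At every point where $u<\infty$ we can define, by absolutely convergent integrals,
$$
G=\nabla W*\mu,\qquad H=D^2W*\mu,\qquad T=\tr H-e\cdot He .
$$
Thus $T$ is the trace of $H$ on the hyperplane $e^\perp$, and
\begin{equation}\label{trH}
\tr H=(a+N-2)\,|\cdot|^{a-2}*\mu-(b+N-2)\,u .
\end{equation}

\begin{lemma}[A priori bounds]\label{lem:apriori}
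Let $\mu$ have mass in $[\frac12,1]$ and $\int|y|^ad\mu\le M$. With constants depending on $M$, for every $\eps>0$ and wherever $u<\infty$,
\begin{equation}\label{apriori}
\tr H\le C\jp x^{a-2}-(b+N-2)u,\qquad x\cdot G\ge c\jp x^a-\eps\jp x u-C_\eps .
\end{equation}
In particular $|x|+u(x)\le C$ at every point where $G=0$ and $\tr H\ge0$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{trH}. For the second, use $x\cdot(x-y)|x-y|^{a-2}\ge c|x|^a-C|y|^a$ and $|z|^{b-1}\le\eps'(|z|^{b-2}+|z|)+C_{\eps'}$ with $\eps'$ small. If $G=0$ and $\tr H\ge0$, then $u\le C\jp x^{a-2}$, and therefore $c\jp x^a\le C\jp x^{a-1}$.
\end{proof}

Let $\Xi(z)=|z|^{b-2}+|z|^{a-2}$. Distinguishing whether or not $|z-z'|\le\frac12\min(|z|,|z'|)$, we find
\begin{equation}\label{lip}
|\nabla W(z)-\nabla W(z')|\le C|z-z'|\,\big(\Xi(z)+\Xi(z')\big).
\end{equation}
If $x'$ is a point of $\supp\mu$ nearest to $x$, then
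\begin{equation}\label{nearest}
|x'-y|\le2|x-y|\quad\text{for }y\in\supp\mu,\qquad\text{so that}\qquad u_r(x)\le2^{2-b}u_{2r}(x').
\end{equation}
Suppose that $\mu$ has compact support and $u\le C$ $\mu$-a.e. Then $u$ is bounded on $\supp\mu$ by lower semicontinuity, and on $\R^N$ by \eqref{nearest}. In this case $V\in C^{1,1}_{loc}$ by \eqref{lip}, with $\nabla V=G$ everywhere and $D^2V=H$ a.e. We will also use that the mean of $|\cdot|^{b-2}$ over any ball centered at $z$ is at most $C|z|^{b-2}$. By dominated convergence, the mollifications of $H$ therefore converge to $H$ wherever $u<\infty$.

\begin{lemma}[Weak limits]\label{lem:limit}
Let $\Theta=|x-y|^{b-2}+|x|^a+|y|^a$. Let $\pi_k\to\pi$ weakly as positive measures on $\R^{2N}$, with $\int\Theta\,d\pi_k\le C$. Then $\int\Theta\,d\pi\le C$, and $\limsup\int F\,d\pi_k\le\int F\,d\pi$ for each of the kernels
$$
F=\pm|x-y|^b,\qquad\pm\log|x-y|,\qquad\zeta(x)\,\partial_iW(x-y),\qquad|\zeta(x)|\,\Delta W(x-y),
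$$
where $\zeta$ is bounded and continuous. If $b\ge3-N$ and $\zeta(0)=0$, the same holds for the kernel $F=|\zeta(x)|\tr_{e^\perp}D^2W(x-y)$.
\end{lemma}

\begin{proof}
The first claim is lower semicontinuity, and it shows that $\pi$ does not charge the diagonal. Each $F$ is continuous off the diagonal and satisfies $|F|\le C\Theta$ and $F\le\eps\Theta+C_\eps$ for all $\eps>0$. For the last kernel this holds because the trace of $D^2(|z|^b/b)$ on any hyperplane is at least $(b+N-3)|z|^{b-2}\ge0$. Apply lower semicontinuity to $\eps\Theta+C_\eps-F$ and let $\eps\to0$.
\end{proof}

\subsection{Convexity of the energy}\label{sec:convex}
Let $s=(b+N)/2>1$. If $\chi\in C_c^\infty$ equals $1$ near the origin, then the Fourier transform of $\chi W$ is an elliptic symbol of order $-2s$. Hence $\|W*f\|_{H^s(B)}\le C\|f\|_{H^{-s}}$ for distributions $f$ supported in a fixed ball $B$, and $Q(f,g)=\langle W*f,g\rangle$ is a bounded form on them. We write $Q(f)=Q(f,f)$. If in addition $f$ annihilates affine functions, then
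\begin{equation}\label{coercive}
\|f\|_{H^{-s}}+\|W*f\|_{H^s(B)}\le C\,Q(f)^{1/2}.
\end{equation}
Indeed, for smooth $f$ the attractive part of $Q(f)$ is nonnegative by the theorem of Lopes \cite{Lopes}, since $2\le a\le4$. The repulsive part is a positive multiple of $\int|\xi|^{-2s}|\hat f|^2$. The general case follows by mollification.

We use two known facts. First, $E$ has a unique centered minimizer $\mu_*$, and it has compact support \cite{CCP,CS}. Second, if $\mu$ is centered and compactly supported, and $V$ attains its global minimum at every point of $\supp\mu$, then $\mu=\mu_*$ \cite[Theorem 2.4]{CS}. Moreover, for centered measures,
\begin{equation}\label{minseq}
E[\mu_k]\to E[\mu_*]\quad\Longrightarrow\quad d_a(\mu_k,\mu_*)\to0 .
\end{equation}
To see this, note that $E\ge cI_a-C$ and $|x|^a\le\int|x-y|^ad\mu_k(y)$. So the moments of order $a$ are bounded, and the attractive and repulsive parts of $E$ are both weakly lower semicontinuous along the sequence. Hence $\mu_k\to\mu_*$ weakly and $I_a(\mu_k)\to I_a(\mu_*)$. This makes $|x-y|^a$, and thus $|x|^a$, uniformly integrable.

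Finally, the Fourier transform of $|z|^{b-2}$ is $c|\xi|^{2-2s}$. If $u\le C_0$, Schur's test gives $\|g\mu\|_{H^{1-s}}\le C\|g\|_{L^2(\mu)}$, with $C$ depending on $C_0$. In particular $\mu\in H^{1-s}$, and by duality
\begin{equation}\label{trace}
\|\varphi\|_{L^2(\mu)}\le C\|\varphi\|_{H^{s-1}}\qquad\text{for smooth }\varphi .
\end{equation}

\section{Steady states without the fattening instability}\label{sec:3}

\begin{definition}[Non-fattening steady states]
A measure $\mu\in\PP_a$ is a non-fattening steady state if $u<\infty$, $G=0$ and $H\ge0$ hold $\mu$-almost everywhere.
\end{definition}

This says that the velocity vanishes on the mass and expands it in no direction. For a shell with $b>3-N$ it reduces to the conditions {\bf(C0)} and {\bf(C1)} of \cite{BCLR}.

\begin{theorem}[Classification of non-fattening steady states]\label{thm:class}\
\begin{enumerate}
\item[(i)] The non-fattening steady states are exactly the translates of $\mu_*$.
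\item[(ii)] Every compactly supported $d_\infty$-local minimizer of finite energy is a translate of $\mu_*$.
\item[(iii)] If $b<b_*$, then $\supp\mu_*=\{r_1\le|x|\le r_2\}$ with $0\le r_1<r_2$. Moreover $\mu_*$ has an integrable density, which is smooth in the interior of this set.
\end{enumerate}
\end{theorem}

\begin{remark}
Some restriction on the exponents is necessary. For $b>2$ there are uncountably many $d_\infty$-local minimizers, and for $b=2$, $a>4$ the minimizers are not radial; see \cite{DLM} and the references there.
\end{remark}

\subsection{The non-radially symmetric case}
Let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. The next lemma is an infinitesimal form of the rotation argument of \cite{CS}. It does not require $H$ to be continuous.

\begin{lemma}[Rotation identity]\label{lem:rot}
Let $\mu$ be centered and compactly supported, with $u$ bounded and $G=0$ on $\supp\mu$. Then
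$$
\sum_{i<j}Q(\Omega_{ij}\mu)=-\int|x|^2\,T\,d\mu .
$$
In particular, $\mu$ is radially symmetric if $\int|x|^2T\,d\mu\ge0$.
\end{lemma}

\begin{proof}
Write $\Omega_{ij}\mu=\operatorname{div}(Jx\,\mu)\in H^{-s}$, where $J=J_{ij}$ is antisymmetric. By mollification and dominated convergence,
$$
Q(\Omega_{ij}\mu)=-\iint Jx\cdot D^2W(x-y)Jy\,d\mu(x)\,d\mu(y).
$$
Since $W$ is radial, $D^2W(z)Jz=J\nabla W(z)$. Writing $Jy=Jx-J(x-y)$ and using $G=0$, we obtain $Q(\Omega_{ij}\mu)=-\int Jx\cdot HJx\,d\mu$. Now sum, using $\sum_{i<j}J_{ij}x\otimes J_{ij}x=|x|^2\mathrm{Id}-x\otimes x$. Since $\mu$ is centered, $\Omega_{ij}\mu$ annihilates affine functions, and the last claim follows from \eqref{coercive}.
\end{proof}

For strong repulsion the condition on $H$ is automatic.

\begin{lemma}[Strongly repulsive potentials]\label{lem:flat}
Let $b\le3-N$ and $\mu\in\PP_a$. If $u<\infty$ and $G=0$ $\mu$-a.e., then $H=0$ $\mu$-a.e.
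\end{lemma}

\begin{proof}
By Egorov's theorem there are compact sets $K$, of measure arbitrarily close to $1$, on which $G=0$ and $u_r\to0$ uniformly as $r\to0$. Fix $x_0\in K$ with $H(x_0)\ne0$. For $r<1$ and $x,x'\in K\cap B(x_0,r/4)$, write
$$
G(x)-G(x')-H(x_0)(x-x')
$$
as an integral over $y$. By \eqref{lip}, the ball $B(x_0,r/2)$ contributes at most $C|x-x'|\sup_Ku_r$. Its complement contributes $o(|x-x'|)$ as $x,x'\to x_0$. Since $G=0$ on $K$, we conclude that $H(x_0)(x-x')=o(|x-x'|)$ as $x,x'\to x_0$ in $K$.

Let $\nu$ be a unit eigenvector of $H(x_0)$ with nonzero eigenvalue. Then $|\nu\cdot(x-x')|\le\frac12|x-x'|$ on a neighborhood $K'$ of $x_0$ in $K$. So $K'$ is a Lipschitz graph over a subset of $\nu^\perp$, and it can be split into $Cr^{1-N}$ sets of diameter less than $r$. By the Cauchy--Schwarz inequality,
$$
\mu(K')^2\le Cr^{1-N}\int_{K'}\mu(B(x,r))\,d\mu(x)\le Cr^{3-N-b}\sup_Ku_r\longrightarrow0 .
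$$
Countably many such null sets $K'$ cover $K\cap\{H\ne0\}$.
\end{proof}

\subsection{The radially symmetric case}
A radial steady state could consist of several concentric layers, with a different value of $V$ on each. Convexity of the energy does not exclude this, but the following lemma does. It is proved in the Appendix.

\begin{lemma}[Minimum principle]\label{lem:min}
Let $\mu$ be a radial, compactly supported probability measure with no atom at the origin. Let $\Sigma=\{|x|^2:x\in\supp\mu\}$, write $V(x)=\Psi(|x|^2)$, and let $\phi=\Psi''$ on $[0,\infty)\setminus\Sigma$. Then $\phi(t)>0$ for large $t$, and the following holds.
\begin{enumerate}
\item[(i)] If $b\ge4-N$, then $\phi>0$, except that $\phi=0$ on $[0,\min\Sigma)$ when $(a,b)=(2,4-N)$.
\item[(ii)] If $b<4-N$, then $\phi$ has no local minimum in $[0,\infty)\setminus\Sigma$ at which $\phi\le0$.
\end{enumerate}
\end{lemma}

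\begin{proposition}[A criterion for the ground state]\label{prop:crit}
Let $\mu\in\PP_a$ be centered, with $u<\infty$, $G=0$ and $\tr H\ge0$ $\mu$-a.e. Then $\mu$ has compact support and $u$ is bounded. If moreover $\int|x|^2T\,d\mu\ge0$, then $\mu=\mu_*$, and its support is $\{r_1\le|x|\le r_2\}$ for some $0\le r_1\le r_2$. In that case, unless $(a,b)=(2,4-N)$, no point outside the support satisfies both $G=0$ and $\tr H\ge0$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:apriori} and \eqref{nearest}. So $V\in C^1$, $G=0$ on $\supp\mu$, and $\mu$ has no atoms. By Lemma \ref{lem:rot}, $\mu$ is radial. In the notation of Lemma \ref{lem:min}, $\Psi'=0$ on $\Sigma\setminus\{0\}$. By \eqref{trH} the function $\tr H$ is upper semicontinuous, so it is nonnegative on all of $\supp\mu$.

Let $\Gamma$ be a component of $[0,\infty)\setminus\Sigma$ and let $t_0\in\Sigma$ be an endpoint of it. Then $t_0>0$, since otherwise the origin would be an atom. For $t\in\Gamma$ close to $t_0$, the point of $\supp\mu$ nearest to $\sqrt t\,e$ is $\sqrt{t_0}\,e$. By \eqref{nearest} and dominated convergence, as $t\to t_0$ in $\Gamma$,
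$$
4t\phi(t)+2N\Psi'(t)=\tr H(\sqrt t\,e)\longrightarrow\tr H(\sqrt{t_0}\,e)\ge0 .
$$
So $\phi$ has a nonnegative limit at $t_0$. If $\phi\le0$ somewhere in $\Gamma$, it therefore attains a nonpositive minimum in $\Gamma$. By Lemma \ref{lem:min}, $\phi>0$ in $\Gamma$, apart from the exceptional case in which $\phi=0$ in the central hole.

It follows that $\Gamma$ cannot have both endpoints in $\Sigma$, because $\Psi'$ would vanish at both. Hence $\Sigma$ is an interval. The function $\Psi$ is constant on $\Sigma$ and convex on $[0,\infty)$, with $\Psi'=0$ at $\max\Sigma$. Thus $V$ attains its global minimum on $\supp\mu$, and $\mu=\mu_*$.

Outside the exceptional case, $\Psi'<0$ to the left of $\Sigma$ and $\Psi'>0$ to its right. So off the support $G=2\Psi'x$ can vanish only at the origin, and there $\tr H=2N\Psi'(0)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{Step 1: Proof of (i) and (ii).} If $H\ge0$, then $\tr H\ge0$ and $T\ge0$. So a centered non-fattening steady state equals $\mu_*$ by Proposition \ref{prop:crit}. It remains to show that a local minimizer as in (ii), and in particular $\mu_*$, is a non-fattening steady state.

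By \cite[Proposition 1]{BCLR2}, every $x\in\supp\mu$ satisfies $V(x)\le V$ a.e.\ near $x$. In particular $V(x)<\infty$. We argue as in \cite[Lemma 3]{BCLR2}. Average $r^{-2}(V-V(x))\ge0$ over $B(x,r)$ and let $r\to0$. Since $-|z|^b/b$ is superharmonic, Fatou's lemma gives $u(x)<\infty$. Next, by \eqref{lip}, for $r\le1$ the mean over $|w|<r$ of
$$
\big|W(z+w)-W(z)-\nabla W(z)\cdot w-\tfrac12w\cdot D^2W(z)w\big|
$$
is at most $Cr^2(1+\Xi(z))$. It is $o(r^2)$ for each $z\ne0$. By dominated convergence,
$$
V(x+w)-V(x)=G(x)\cdot w+\tfrac12w\cdot H(x)w+o(r^2)
$$
in the mean over $|w|<r$. The left side is nonnegative a.e., so $G(x)=0$ and $H(x)\ge0$.

\emph{Step 2: Proof of (iii).} By Step 1, Proposition \ref{prop:crit} applies to $\mu_*$. It cannot be a shell. Indeed, on a steady shell $u=\infty$ if $b\le3-N$, and $\tr H<0$ if $3-N<b<b_*$ by \cite[Theorem 9]{BCLR}. So $r_1<r_2$. In the interior of the support $W*\mu_*$ is constant, and $\mu_*$ is smooth there by elliptic regularity for the symbol of section \ref{sec:convex}.

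It remains to show that a boundary sphere $|x|=r_i>0$ carries no mass. If $b\le3-N$, this follows from the boundedness of $u$. Otherwise $\gamma=b+N-3\in(0,1)$, because $b_*\le4-N$. Let $m(r,\eta)$ be the mean of $|re-y|^{b-2}$ over $|y|=\eta$. From $|re-\eta e'|^2=(r-\eta)^2+r\eta|e-e'|^2$ we get, for $r$ near $r_i$,
$$
|\partial_rm(r,\eta)|\le C|r-\eta|^{\gamma-1},\qquad m(r,r_i)-m(r_i,r_i)\sim-c|r-r_i|^\gamma\quad\text{with }c>0 .
$$
So $m(\cdot,\eta)$ is $C^\gamma$ uniformly in $\eta\le r_2$, and it is smooth near $r_i$ if $\eta\ne r_i$. By dominated convergence,
$$
\lim_{r\to r_i}\frac{u(re)-u(r_ie)}{|r-r_i|^\gamma}=-c\,\mu_*(\{|x|=r_i\}).
$$
On the other hand $\tr H=0$ for $r_1<r<r_2$. By \eqref{trH}, $u$ is there a multiple of $|\cdot|^{a-2}*\mu_*$. This function is Lipschitz near $|x|=r_i$, since it is constant if $a=2$, and $|z|^{a-3}$ is integrable on spheres if $a>2$. Hence the limit is zero.
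\end{proof}

\section{Global convergence to the ground state}\label{sec:4}

\subsection{The continuum equation}
Let $\rho_0$ be a bounded, compactly supported probability density. We show in section \ref{sec:6} that \eqref{pde} has a global solution $\rho_t=X_t\#\rho_0$, where $X_t$ is the flow of the $C^1$ vector field $-G_t$. Its center of mass is constant, its moment of order $a$ is bounded, and
\begin{equation}\label{identities}
\frac d{dt}\log\rho_t(X_t)=\tr H_t(X_t),\qquad\frac d{dt}E[\rho_t]=-D(t),\qquad D(t):=\int|G_t|^2\rho_t\,dx .
\end{equation}
In particular $\int_0^\infty D\,dt<\infty$.

\begin{theorem}[Global convergence: densities]\label{thm:pde}
Let $b\le3-N$. For every bounded, compactly supported and centered probability density $\rho_0$, we have $d_a(\rho_t,\mu_*)\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
This covers the potential $|x|^2/2-|x|$ in the plane. Its integrable steady state was computed in \cite[Section 7]{BCLR}, where the possibility of a non-radial instability was raised. That steady state is in fact globally attracting.
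\end{remark}

\begin{proof}
The entropy is bounded below because the second moment is bounded. By \eqref{identities} and \eqref{trH},
$$
\frac d{dt}\int\rho_t\log\rho_t\,dx\le C-(b+N-2)I_{b-2}(\rho_t).
$$
So the time averages of $I_{b-2}(\rho_t)$ are bounded. Since $D$ is integrable, there are $t_k\to\infty$ with $I_{b-2}(\rho_{t_k})\le C$ and $D(t_k)\to0$. Along a subsequence, $\rho_{t_k}$ converges weakly to a centered $\mu\in\PP_a$. Lemma \ref{lem:limit} with $\pi_k=\rho_{t_k}\otimes\rho_{t_k}$ shows that $u<\infty$ and $G=0$ $\mu$-a.e. By Lemma \ref{lem:flat} and Theorem \ref{thm:class}, $\mu=\mu_*$.

By Lemma \ref{lem:limit} again, $I_b$ and the repulsive part of $E$ converge along $t_k$. The identity $I_a-I_b=2\int x\cdot G\,d\mu$, applied to $\rho_{t_k}$ and to $\mu_*$, shows that $I_a$ converges too. Hence $E[\rho_{t_k}]\to E[\mu_*]$. The energy is monotone, and \eqref{minseq} concludes the proof.
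\end{proof}

\subsection{The particle system}

\begin{definition}[Stable equilibria]
Distinct points $x_1,\dots,x_n$ form a stable equilibrium if, for every $i$,
\begin{equation}\label{stable}
\sum_{j\ne i}\nabla W(x_i-x_j)=0\qquad\text{and}\qquad\sum_{j\ne i}D^2W(x_i-x_j)\ge0 .
\end{equation}
\end{definition}

This is a weak requirement, since it only tests the displacement of one particle while the others are frozen.

\begin{theorem}[Global convergence: particles]\label{thm:ode}\
\begin{enumerate}
\item[(i)] For every $n\ge2$ and Lebesgue almost every initial configuration, the solution of \eqref{ode} is global and converges to a stable equilibrium as $t\to\infty$.
\item[(ii)] Any sequence of centered stable equilibria with $n\to\infty$ stays in a fixed ball, and $\frac1n\sum_i\delta_{x_i}$ converges weakly to $\mu_*$. Unless $(a,b)=(2,4-N)$, the sets $\{x_1,\dots,x_n\}$ also converge to $\supp\mu_*$ in the Hausdorff distance.
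\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) is uniform over all stable equilibria. Suppose for example that $b>b_*$, and let $\eps>0$. For all $n\ge n(\eps)$ and almost every initial configuration, all the particles end up within distance $\eps$ of the sphere of radius $R$ about their center of mass, and they are equidistributed on it up to an error $\eps$.
\end{remark}

\begin{proof}
Part (i) is proved in section \ref{sec:6}. For (ii), let $\mu_n=\frac1n\sum_i\delta_{x_i}$ and $\pi_n=n^{-2}\sum_{i\ne j}\delta_{(x_i,x_j)}$.

\emph{Step 1: Uniform bounds.} Multiply the first condition in \eqref{stable} by $x_i$, take the trace of the second, and sum over $i$. This gives
$$
\int|x-y|^a\,d\pi_n=\int|x-y|^b\,d\pi_n,\qquad\int|x-y|^{b-2}\,d\pi_n\le C\int|x-y|^{a-2}\,d\pi_n .
$$
We have $r^b\le r^{b-2}+r^{\max(b,0)}$, and both $a-2$ and $\max(b,0)$ are less than $a$. So $\int|x-y|^ad\pi_n$, and hence $\int|x|^ad\mu_n$, is bounded. Lemma \ref{lem:apriori}, applied to $\mu_n^i=\frac1n\sum_{j\ne i}\delta_{x_j}$ at the point $x_i$, yields
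\begin{equation}\label{eachparticle}
|x_i|+\frac1n\sum_{j\ne i}|x_i-x_j|^{b-2}\le C\qquad\text{for all }i\text{ and }n .
\end{equation}

\emph{Step 2: Identification of the limit.} Let $\mu_n\to\mu$ along a subsequence. Then $\pi_n\to\mu\otimes\mu$. By \eqref{stable}, \eqref{eachparticle} and Lemma \ref{lem:limit}, we have $u<\infty$, $G=0$ and $\tr H\ge0$ $\mu$-a.e. If $b\le3-N$, then $T=0$ $\mu$-a.e.\ by Lemma \ref{lem:flat}. If $b\ge3-N$, we use that $\int|x|^2\tr_{e^\perp}D^2W(x-y)\,d\pi_n\ge0$ by \eqref{stable}. The last kernel in Lemma \ref{lem:limit} then gives $\int|x|^2T\,d\mu\ge0$. In both cases $\mu=\mu_*$ by Proposition \ref{prop:crit}.

\emph{Step 3: No stray particles.} Suppose that $x_{i(n)}\to x$ along a subsequence. By \eqref{eachparticle}, Lemma \ref{lem:limit} applies to $\delta_{x_{i(n)}}\otimes\mu_n^{i(n)}\to\delta_x\otimes\mu_*$. It shows that the potential of $\mu_*$ satisfies $G(x)=0$ and $\tr H(x)\ge0$. By Proposition \ref{prop:crit}, $x\in\supp\mu_*$. Together with weak convergence, this gives convergence in the Hausdorff distance.
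\end{proof}

\section{Stability for Non-Radial Perturbations}\label{sec:5}

In this section $b>\max(1,b_*)$, so that $\mu_*=\delta_R$ by \cite[Theorem 1]{FM}. Let $\gamma=b+N-3>0$. For the shell we have $u_r\le Cr^\gamma$, so its potential $V_*$ is of class $C^2$. On the sphere $D^2V_*=\lambda\,e\otimes e$, and $\lambda>0$ by \cite[Theorem 9]{BCLR}.

\begin{theorem}[Asymptotic stability of spherical shells]\label{thm:shell}
Let $b>\max(1,b_*)$. For every $M\ge1$ there is $\delta>0$ with the following property. Let $\rho_0$ be a bounded probability density such that $d_\infty(\rho_0,\delta_R)\le\delta$, and $\rho_0\le M\bar\rho$ for some radial probability density $\bar\rho$. Then $\rho_t$ converges weakly to the shell of radius $R$ about the center of mass of $\rho_0$. Its support converges to the corresponding sphere in the Hausdorff distance.
\end{theorem}

\begin{remark}
No smoothness or positivity is assumed, and the angular oscillations of $\rho_0$ need not be small. Up to changing $M$, the second hypothesis holds whenever $\rho_0\le M/\delta$. The statement is false for general measures, because steady regular polygons come arbitrarily close to the ring.
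\end{remark}

\begin{proof}
Translate so that $\rho_0$ is centered. Then $\bar\rho$ is radial about a point $x_0$ with $|x_0|\le\delta$, and $\rho_0$ is supported in $\A_0=\{\,||x-x_0|-R|\le\delta\}$. We choose small parameters $\eps\gg r_0\gg\eta\gg\delta$, in this order, and set $\A=\{\,||x|-R|\le\eta\}$. The constants $c$ and $C$ depend only on $N,a,b$.

\emph{Step 1: The bootstrap assumption.} Both $W$ and $\nabla W$ are continuous. By \eqref{identities} and \eqref{minseq}, $\sup_td_a(\rho_t,\delta_R)\to0$ as $\delta\to0$. We may therefore assume that, for all $t$, the velocity $-G_t$ points into $\A$ on $\partial\A$ and $|G_t|\le\eps$ on $\A$. Trajectories starting in $\A_0$ then stay in $\A$.

Let $\chi$ be continuous with $1_{B(0,2r_0)}\le\chi\le1_{B(0,3r_0)}$. Comparing with the shell, we may also assume that for all $t$
\begin{align}
\big|((1-\chi)D^2W)*\rho_t-\lambda\,e\otimes e\big|&\le\eps^2\qquad\text{if }\ ||x|-R|\le2r_0,\label{far}\\
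r_0^{b-2}\rho_t(B(x,6r_0))&\le\eps^2\qquad\text{for all }x.\label{mass}
\end{align}
Define $U(t,x)=\int(|x-y|^{b-2}-r_0^{b-2})_+\,\rho_t(y)\,dy$. By \eqref{mass}, $u_{6r_0}\le U+\eps^2$. With \eqref{nearest} and \eqref{far} this gives
\begin{equation}\label{HU}
\sup_{\R^N}u_{3r_0}+\sup_\A|H_t-\lambda\,e\otimes e|\le C\Big(\eps^2+\sup_{\supp\rho_t}U\Big).
\end{equation}
At time zero $U\le CMr_0^\gamma\le\eps^2$. So, by continuity,
\begin{equation}\label{boot}
|H_t-\lambda\,e\otimes e|\le\eps\qquad\text{on }\A
\end{equation}
holds on a maximal interval $[0,t^*)$ with $t^*>0$. In the next two steps $t<t^*$.

\emph{Step 2: The support flattens.} In polar coordinates the trajectories solve $\dot r=-G\cdot e$ and $\dot e=-r^{-1}(G-(G\cdot e)e)$. By \eqref{boot}, the $r$-derivative of the first right side is at most $\eps-\lambda$, and all the other first derivatives are $O(\eps)$. For two trajectories in $\A$ let $p=|r-r'|$ and $q=|e-e'|$. Then
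$$
\dot p\le(\eps-\lambda)p+C\eps q,\qquad|\dot q|\le C\eps(p+q).
$$
For a large constant $C_1$ it follows that $\frac d{dt}(p-C_1\eps q)\le-\frac\lambda2(p-C_1\eps q)$. Any two trajectories starting in $\A_0$ thus satisfy $p\le C_1\eps q+4\delta\exp(-\lambda t/2)$. With $\ell(t)=\delta\eps^{-1}\exp(-\lambda t/2)$, we obtain
\begin{equation}\label{cone}
|(x-y)\cdot e|\le C\eps|x-y|\qquad\text{for }x,y\in\supp\rho_t\text{ with }\ell(t)\le|x-y|\le r_0 .
\end{equation}
If the two trajectories start on the same sphere about $x_0$, then $p(0)\le C\delta q(0)$. Hence
\begin{equation}\label{sheet}
p(t)\le C_1\eps\,q(t),\qquad q(t)\ge q(0)\exp(-C\eps t).
\end{equation}
So the part of such a sphere which $X_t$ maps into a given ball of radius $r$ has diameter at most $Cr\exp(C\eps t)$. Since $\rho_0\le M\bar\rho$, we get $\rho_t(B(x,r))\le CM\exp(C\eps t)\,r^{N-1}$ for all $x$ and $r$. Therefore
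\begin{equation}\label{tiny}
u_{\ell(t)}\le CM\exp(C\eps t)\,\ell(t)^\gamma\le\eps^4 .
\end{equation}

\emph{Step 3: A Riccati inequality.} Along a trajectory $x=x(t)$ in $\supp\rho_t$,
$$
\frac d{dt}U=-(2-b)\int_{B(x,r_0)}|x-y|^{b-2}S(x,y)\,\rho_t(y)\,dy,\qquad S=-\int_0^1\omega\cdot H_t(x+\vartheta(y-x))\,\omega\,d\vartheta,
$$
where $\omega=(x-y)/|x-y|$. Since $b>1$, we have $-D^2W(z)\ge c|z|^{b-2}\mathrm{Id}$ for $|z|\le3r_0$. Splitting $H_t$ with $\chi$, and using \eqref{far} and \eqref{cone}, we find for $y\in\supp\rho_t$
$$
S(x,y)\ge c\int_{B(x,r_0)}\big(|x-y|+|x-w|\big)^{b-2}\rho_t(w)\,dw-C\eps^2-C\,1_{\{|x-y|<\ell(t)\}} .
$$
Restrict the resulting double integral to $|x-w|\ge|x-y|$. By symmetry it is at least $c\,u_{r_0}(x)^2$. With \eqref{tiny} and $U\le u_{r_0}$ we get
$$
\frac d{dt}U\le-c\,u_{r_0}^2+C\eps^2u_{r_0}+C\eps^4\le-c'U^2+C'\eps^4 .
$$
Hence $U\le C\eps^2$ on $\supp\rho_t$. By \eqref{HU}, the bound \eqref{boot} holds with $C\eps^2$ in place of $\eps$. We conclude that $t^*=\infty$, and that $u_{3r_0}\le C\eps^2$ at all times.

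\emph{Step 4: A tangential entropy.} On $X_t(\A_0)$ let $\zeta_t=|X_t^{-1}-x_0|$ and $\nu=\nabla\zeta_t$. Along trajectories $\dot\nu=H\nu$. By \eqref{sheet} and continuity in time, $\nu\cdot e>0$ and $\nu=(\nu\cdot e)(e+\xi)$, with $\xi\perp e$ and $|\xi|\le C\eps$. Also by \eqref{sheet}, the map $x\mapsto(\zeta_t(x),e)$ is injective. It carries $\rho_t$ to the probability density $|x|^{N-1}\rho_t/(\nu\cdot e)$ on the fixed set $[R-\delta,R+\delta]\times\mathbb S^{N-1}$. By Jensen's inequality and $|\nu|\ge\nu\cdot e$, the quantity
$$
\mathcal S(t)=\int\rho_t\log\frac{\rho_t\,|\nu|}{(\nu\cdot e)^2}\,dx
$$
is bounded below uniformly in $t$. Along trajectories,
$$
\frac d{dt}\log\frac{(\nu\cdot e)^2}{|\nu|}=e\cdot He+\frac{|\xi|^2(e\cdot He+2e\cdot H\xi)-\xi\cdot H\xi}{1+|\xi|^2}+2\,\dot e\cdot\xi\ \ge\ e\cdot He-C|G|,
$$
because the fraction is nonnegative by \eqref{boot}. With \eqref{identities} this gives
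$$
\mathcal S'(t)\le\int T_t\,\rho_t\,dx+C\sqrt{D(t)} .
$$
Since $D$ is integrable, for every $k$ there is $t_k\ge k$ with $\int T_{t_k}\rho_{t_k}\,dx-kD(t_k)\ge-1/k$. As $T_t$ is bounded on $\A$, also $D(t_k)\to0$.

Let $\mu$ be a weak limit point of $\rho_{t_k}$. It is centered and supported in $\A$. It inherits \eqref{far} and $u_{3r_0}\le C\eps^2$, and hence \eqref{boot}. By \eqref{trH} and \eqref{nearest}, $u\le C$. By Lemma \ref{lem:limit},
\begin{equation}\label{limitT}
G=0\ \text{ on }\supp\mu,\qquad\int T\,d\mu\ge0 .
\end{equation}

\emph{Step 5: The limit is radial.} Lemma \ref{lem:rot} does not apply directly, because the weight $|x|^2$ is missing in \eqref{limitT}. Let $\bar\mu$ and $\bar V$ be the radial averages of $\mu$ and $V$, and set
$$
f=\mu-\bar\mu,\qquad\psi=W*f=V-\bar V,\qquad\Lambda^2=Q(f),\qquad P^2=\sum_{i<j}Q(\Omega_{ij}f).
$$
Let $g$ be supported in $\A$ and annihilate affine functions. If $\nabla W*g$ is the pointwise limit of its mollifications, then \eqref{coercive}, \eqref{trace} and Fatou's lemma give
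\begin{equation}\label{trace2}
\|\nabla W*g\|_{L^2(\mu)}\le C\,Q(g)^{1/2}.
\end{equation}
For $g=\Omega_{ij}f$ this limit equals $HJ_{ij}x$ on $\supp\mu$. Hence $\|T\|_{L^2(\mu)}\le CP$.

On $[R-\eta,R+\eta]$ we have $\bar V''\ge\lambda/2$, and $\bar V'$ has a zero $\bar r$ there by Step 1. Let $h=|x|-\bar r$. On $\supp\mu$ we have $\partial_r\psi=-\bar V'$. Therefore
\begin{equation}\label{height}
h\,\partial_r\psi\le-\tfrac\lambda2h^2\ \text{ on }\supp\mu,\qquad\text{and}\qquad\|h\|_{L^2(\mu)}\le C\Lambda
\end{equation}
by \eqref{trace2}. Now \eqref{limitT} and Lemma \ref{lem:rot} give
$$
0\le\bar r^2\int T\,d\mu=-P^2+\int(\bar r^2-|x|^2)\,T\,d\mu\le-P^2+C\Lambda P,
$$
so that $P\le C\Lambda$.

Split $f=f^{\rm lo}+f^{\rm hi}$ and $\psi=\psi^{\rm lo}+\psi^{\rm hi}$ into spherical harmonics of degree at most $L$ and greater than $L$. The form $Q$ is rotation invariant, so different degrees are $Q$-orthogonal. On degree $l$ the operator $-\sum\Omega_{ij}^2$ equals $l(l+N-2)$. Hence
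\begin{equation}\label{high}
Q(f^{\rm hi})\le L^{-2}P^2\le CL^{-2}\Lambda^2 .
\end{equation}

Write $\psi^{\rm lo}=\sum_j\psi_j(r)Y_j(e)$, a finite sum over orthonormal harmonics of degrees $1,\dots,L$. Below, $o(1)$ denotes quantities which tend to zero with $\eta$ and $\delta$, for fixed $L$. We need three consequences of \eqref{coercive}.
\begin{itemize}
\item We have $|\int Y_j(e)\,d\mu|=|\langle f,Y_j\rangle|\le C_L\Lambda$.
\item Since $s>3/2$, the one-dimensional Sobolev embedding gives $\|\psi_j\|_{C^{1,\kappa}[R/2,2R]}\le C_L\Lambda$ for some $\kappa>0$.
\item Since $s-N/2=b/2\in(0,1)$, the functions $\Omega_{ij}\psi=J_{ij}x\cdot G$ have $C^{b/2}(\A)$ norm at most $CP\le C\Lambda$. They vanish on $\supp\mu$, and every point of $\A$ is within $o(1)$ of $\supp\mu$. So $\Omega_{ij}\psi=o(1)\Lambda$ on $\A$, and $\psi_j(\bar r)=o(1)\Lambda$.
\end{itemize}
Taylor's formula gives $\psi^{\rm lo}(x)=\psi^{\rm lo}(\bar re)+h\,\partial_r\psi^{\rm lo}(x)+o(1)\Lambda|h|$ on $\A$. Using \eqref{height}, \eqref{trace2} and \eqref{high}, we get
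$$
Q(f^{\rm lo})=\int\psi^{\rm lo}d\mu=\int h\,\partial_r\psi^{\rm lo}d\mu+o(1)\Lambda^2\le-\int h\,\partial_r\psi^{\rm hi}d\mu+o(1)\Lambda^2\le\Big(\frac CL+o(1)\Big)\Lambda^2 .
$$
Adding \eqref{high} yields $\Lambda^2\le(C/L+o(1))\Lambda^2$. We fix $L$ large, depending only on $N,a,b$. If $\eta$ and $\delta$ were chosen small enough, then $\Lambda=0$, so $\mu$ is radial.

\emph{Step 6: Conclusion.} Now $\int|x|^2T\,d\mu=0$, and $\tr H>0$ on $\A$ by \eqref{boot}. So $\mu=\delta_R$ by Proposition \ref{prop:crit}. Since $W$ is continuous and the energy is monotone, $E[\rho_t]\to E[\delta_R]$. By \eqref{minseq}, $\rho_t\to\delta_R$. Then $G_t\to\nabla V_*$ uniformly on $\A$, where $e\cdot\nabla V_*$ has the sign of $|x|-R$. Hence all trajectories in $\A$ approach the sphere uniformly.
\end{proof}

\section{Existence theory}\label{sec:6}

\subsection{Bounded solutions}
Let $\rho_0$ be bounded, compactly supported and centered. After truncating $W$ far from the origin, $\nabla W$ belongs to the Sobolev space $\mathcal W^{1,q}(\R^N)$ for some $q>1$. By \cite{BLR} there is then a unique local solution, continuous in time with values in $L^p$, where $1/p+1/q=1$. Its velocity is continuous in $t$ with values in $C^1$. So the solution is transported by the flow, it stays bounded and compactly supported, and the first identity in \eqref{identities} holds. The truncation plays no role for a time which depends only on $\|\rho_0\|_\infty$ and on the size of the support.

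The center of mass is constant because $\nabla W$ is odd. The energy identity follows by differentiating $\frac12\iint W(X_t(x)-X_t(y))\rho_0(x)\rho_0(y)\,dx\,dy$. It bounds the moment of order $a$, as in section \ref{sec:convex}. We can thus use \eqref{apriori}. Choosing first $K$ large and then $\eps$ small, we find
$$
\frac d{dt}\big(\log\rho_t(X_t)+K\log\jp{X_t}\big)=\tr H_t-K\frac{X_t\cdot G_t}{\jp{X_t}^2}\le C .
$$
So $\|\rho_t\|_\infty$, and with it $\|u\|_\infty$, grows at most exponentially. By \eqref{apriori} the same holds for the radius of the support. Hence the solution is global.

\subsection{Proof of Theorem \ref{thm:ode} (i)}
System \eqref{ode} is the gradient flow of $E_n=\frac1{2n}\sum_{i\ne j}W(x_i-x_j)$. This function is real analytic on the open set $\mathcal C$ of configurations of distinct points. A solution is bounded, because $E_n$ decreases and the center of mass is constant. Constants may now depend on $n$ and on the solution.

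We show that the particles stay separated. For a set $S$ of at least two indices let $\mathcal I_S=\sum_{i,j\in S}|x_i-x_j|^2$. Let $\Phi=\min_SK^{-|S|}\mathcal I_S$ with $K$ large. Suppose that $S$ attains the minimum, and let $\ell$ be the diameter of the corresponding cluster. For $k\notin S$ we have $\mathcal I_{S\cup\{k\}}\ge K\mathcal I_S$. So $x_k$ is at distance at least $K'\ell$ from the cluster, where $K'\to\infty$ as $K\to\infty$. Symmetrizing the internal forces and using \eqref{lip} for the external ones, we get
$$
\frac12\frac d{dt}\mathcal I_S\ge\frac{|S|}n\sum_{i\ne j\in S}\big(|x_i-x_j|^b-|x_i-x_j|^a\big)-C\ell^2\big(1+(K'\ell)^{b-2}\big)\ge\big(c-CK'^{\,b-2}\big)\ell^b-C\ell^2 .
$$
For large $K$ this is positive when $\ell$ is small. So $\Phi$ increases whenever it is small, and the solution stays in a compact subset of $\mathcal C$. By the theorem of {\L}ojasiewicz \cite{Loj}, a relatively compact trajectory of an analytic gradient flow converges to a critical point.

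The rest is the standard argument for the avoidance of saddles \cite{LPPSJR}. Consider a critical point at which $D^2E_n$ has a negative eigenvalue. By the center-stable manifold theorem \cite[Theorem III.7]{Shub}, it has a neighborhood such that all forward orbits of the time-one map which remain there lie in a submanifold of positive codimension. Countably many such neighborhoods cover all these critical points. The time-one map is a diffeomorphism onto its image, so preimages of null sets are null. Hence, for almost every initial configuration, $D^2E_n\ge0$ at the limit. The diagonal blocks of this inequality give \eqref{stable}. \qed

\section{Appendix}

We prove Lemma \ref{lem:min}. Here $t=|x|^2$, $\alpha=a/2$, $\beta=b/2$ and $h=N/2$. Thus $1\le\alpha\le2$ and $1-h<\beta<1$. Let $\tilde\mu$ be the image of $\mu$ under $y\mapsto\tau=|y|^2$, and let $F$ be the Gauss hypergeometric function. For $t\ne\tau$, the mean of $|x-y|^{2p}$ over the sphere $|y|^2=\tau$ is
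$$
\max(t,\tau)^p\,F\Big(-p,1-h-p;h;\frac{\min(t,\tau)}{\max(t,\tau)}\Big),
$$
see \cite[Section 3]{FM}. Let $\kappa_p(t,\tau)$ be the second $t$-derivative of the mean of $|x-y|^{2p}/(2p)$. Then $\phi=\int(\kappa_\alpha-\kappa_\beta)\,d\tilde\mu(\tau)$. Termwise differentiation gives, for $t<\tau$ and for $t>\tau$ respectively,
\begin{align}
\kappa_p&=\frac{(p-1)(p+h-1)(p+h-2)}{2h(h+1)}\,\tau^{p-2}F\Big(2-p,3-h-p;h+2;\frac t\tau\Big)=:\sum_{j\ge0}o_j(p)\,\tau^{p-2-j}t^j,\label{out}\\
\kappa_p&=\frac{p-1}2\,t^{p-2}F\Big(2-p,1-h-p;h;\frac\tau t\Big)=:\sum_{k\ge0}i_k(p)\,\tau^kt^{p-2-k}.\label{in}
\end{align}
These formulas hold for the logarithm, $p=0$, by continuity. Since $\beta<1\le\alpha$, formula \eqref{in} shows that $\phi>0$ for large $t$.

\emph{Step 1: Proof of (i).} Recall Euler's identity $F(A,B;C;z)=(1-z)^{C-A-B}F(C-A,C-B;C;z)$. It shows that both hypergeometric factors above are positive when $p+h\ge2$. Hence
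\begin{equation}\label{sign}
(p-1)\,\kappa_p\ge0\qquad\text{if }p+h\ge2 .
\end{equation}
Equality holds only if $p=1$, where $\kappa_1=0$, or if $t<\tau$ and $p+h=2$. When $b\ge4-N$, this applies to both $\alpha$ and $\beta$, and (i) follows.

From now on $1<\beta+h<2$. Suppose that $t_0\notin\Sigma$ is a local minimum of $\phi$ with $\phi(t_0)\le0$.

\emph{Step 2: The cases $\alpha=1$ and $\alpha+h\ge3$.} On radial functions $\Delta=4(t\partial_t^2+h\partial_t)$. Differentiating twice, we get
$$
t\,\partial_t^2\kappa_p+(h+2)\,\partial_t\kappa_p=(p+h-1)(p-1)\,\kappa_{p-1}.
$$
For $p=\alpha$ the right side vanishes if $\alpha=1$, and it is nonpositive by \eqref{sign} if $\alpha+h\ge3$. For $p=\beta$ it is positive. Indeed $\kappa_{\beta-1}<0$, because in \eqref{out} and \eqref{in} the prefactors are then negative and all the parameters of $F$ are positive. Hence $t\phi''+(h+2)\phi'<0$ off $\Sigma$. This is impossible at a local minimum, including the case $t_0=0$.

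\emph{Step 3: The case $\alpha>1$ and $\alpha+h<3$.} Here the differential operator has to depend on $\mu$ and $t_0$. We have $2<\alpha+h<3$ and $\alpha<2$. For $p\in\{\alpha,\beta\}$ all the $o_j(p)$ are positive, and so are
$$
i_k(p)=\frac{(k-p)(k+1-p)}{k(k-1)}\,o_{k-2}(p),\qquad k\ge2 .
$$
The quotients of consecutive coefficients are
$$
\frac{o_{j+1}}{o_j}=\frac{(2-p+j)(3-h-p+j)}{(h+2+j)(j+1)},\qquad\frac{i_{k+1}}{i_k}=\frac{(2-p+k)(1-h-p+k)}{(h+k)(k+1)} .
$$
It follows that $\varrho_j=o_j(\alpha)/o_j(\beta)$, $j\ge0$, and $\varrho_k'=i_k(\alpha)/i_k(\beta)$, $k\ge2$, decrease strictly to zero. Moreover $\varrho'_k\le\varrho_{k-2}$.

The mass in $\{\tau>t_0\}$ contributes $\sum_j(A_j-B_j)t^j$ to $\phi$ near $t_0$, where
$$
A_j=o_j(\alpha)\int_{\tau>t_0}\tau^{\alpha-2-j}d\tilde\mu,\qquad B_j=o_j(\beta)\int_{\tau>t_0}\tau^{\beta-2-j}d\tilde\mu .
$$
Suppose that this mass is not zero. Then $A_j/B_j$ is $\varrho_j$ times the mean of $\tau^{\alpha-\beta}$ with respect to the weight $\tau^{\beta-2-j}d\tilde\mu$ on $\{\tau>t_0\}$. This mean is at least $t_0^{\alpha-\beta}$, and it is nonincreasing in $j$ by Chebyshev's integral inequality. So $A_j/B_j$ decreases strictly to zero. Let $j_0$ be the first index with $A_j\le B_j$. If $t_0=0$, then $\phi(0)\le0$ forces $j_0=0$. In that case $\phi'(0)=A_1-B_1<0$, a contradiction. So $t_0>0$.

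Let $k_0\ge1$ be such that $k_0+1$ is the first $k\ge2$ with $\varrho_k't_0^{\alpha-\beta}\le1$. Since $\varrho'_{j_0+2}\,t_0^{\alpha-\beta}\le A_{j_0}/B_{j_0}\le1$, we have
\begin{equation}\label{k0}
k_0\le j_0+1 .
\end{equation}
If there is no mass in $\{\tau>t_0\}$, we set $j_0=k_0-1$. Define
$$
\Pi(w)=(w-j_0)(w+h+k_0).
$$
Since $\Pi(0)\le0$ and $t_0$ is a nonpositive local minimum, $\Pi(t\partial_t)\phi(t_0)\ge0$. We reach a contradiction by showing that every part of $\tilde\mu$ contributes a negative amount to this quantity.

The mass in $\{\tau>t_0\}$, if any, contributes $\sum_j\Pi(j)(A_j-B_j)t_0^j$. This is negative by the choice of $j_0$.

Now let $0<\tau<t_0$ and $z=\tau/t_0$. With $x_k=\alpha-2-k$ and $y_k=\beta-2-k$,
\begin{equation}\label{inner}
t_0^2\,\Pi(t\partial_t)(\kappa_\alpha-\kappa_\beta)(t_0,\tau)=\sum_{k\ge0}z^k\Big[\Pi(x_k)\,i_k(\alpha)\,t_0^\alpha-\Pi(y_k)\,i_k(\beta)\,t_0^\beta\Big].
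\end{equation}
For $k\ge2$, inequality \eqref{k0} gives
$$
\Pi(x_k)-\Pi(y_k)=(\alpha-\beta)(\alpha+\beta+h-4-2k+k_0-j_0)<0 .
$$
If $2\le k\le k_0$, then $\Pi(x_k)<0$ and $i_k(\alpha)t_0^\alpha>i_k(\beta)t_0^\beta$. If $k>k_0$, then $\Pi(y_k)>0$ and $i_k(\alpha)t_0^\alpha\le i_k(\beta)t_0^\beta$. In both cases the bracket in \eqref{inner} is negative.

It remains to treat $k=0$ and $k=1$. For $p\in\{\alpha,\beta\}$ let $\xi=2-p>0$ and $\sigma=p+h-1\in(0,2)$, so that $\xi+\sigma=h+1$. The two terms of \eqref{inner} with exponent $p$ add up to
\begin{equation}\label{first}
\frac{|p-1|}2\,t_0^p\,\Pi(p-2)\Big[1-\frac{\xi\sigma}h\,z\,\frac{\Pi(p-3)}{\Pi(p-2)}\Big],
\end{equation}
where $\Pi(p-2)=-(j_0+\xi)(k_0+\sigma-1)<0$. By \eqref{k0},
$$
\frac{\Pi(p-3)}{\Pi(p-2)}=\frac{(j_0+\xi+1)(k_0+\sigma-2)}{(j_0+\xi)(k_0+\sigma-1)}\le1+\frac{\sigma-1-\xi}{(j_0+\xi)(j_0+\sigma)}\le1+\frac{(\sigma-1-\xi)_+}{\xi\sigma}.
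$$
The right side is less than $h/(\xi\sigma)$, because
$$
h-\xi\sigma=(p-1)(p+h-2)>0\qquad\text{and}\qquad h-\xi\sigma-(\sigma-1-\xi)=\xi(2-\sigma)>0 .
$$
So \eqref{first} is negative, and hence so is \eqref{inner}. Integrating with respect to $\tilde\mu$ gives $\Pi(t\partial_t)\phi(t_0)<0$, which is the desired contradiction. \qed

\end{document}
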